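\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Separating measure from category for entire functions of several variables}
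\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 2$, we exhibit a free action of $\C^d$ on a torus that has no non-constant Borel, or even Baire-measurable, entire function. It follows that the equivariant Weierstrass and $\dbar$ theorems of Slutsky, Sodin, and Wennman fail in every dimension above one. We also show that Borel toasts cannot in general have polynomially convex pieces, and that a non-constant entire function of several variables is never a finitary factor of a Poisson process.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entire functions on group actions}

Many existence proofs in analysis begin with an arbitrary choice, such as an origin around which to run an approximation scheme. To ask whether the choice can be avoided is to ask for a construction that commutes with translations. The answer often depends on how regular the construction must be. In this paper we study this issue for holomorphic functions of several variables, from the standpoints of Baire category, measure theory, and probability.

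\begin{definition}[Entire functions on an action]
Let $\C^d\acts X$ be a Borel action on a standard Borel space. For a function $F$ on $X$ and a point $x\in X$, write $F_x(z)\coloneqq F(z\cdot x)$. We call $F\colon X\to\C$ \textbf{entire} if every $F_x$ is an entire function on $\C^d$.
\end{definition}

For a continuous action on a compact space, Liouville's theorem makes every continuous entire function constant on orbits. Weiss \cite{Weiss} discovered that measurable functions behave differently: every free measure-preserving action of $\C$ on a standard probability space has a measurable entire function that is non-constant on almost every orbit. The growth of such functions was studied by Buhovsky, Gl\"ucksam, Logunov, and Sodin \cite{BGLS}.

Weiss's theorem has since been extended in two directions. Gl\"ucksam and Weiss \cite{GW} proved it for actions of $\C^d$; see also Duckworth and Slutsky \cite{DS}, who make the function separate orbits. Slutsky, Sodin, and Wennman \cite{SSW} removed the measure, and with it the exceptional null set, for actions of $\C$. To our knowledge, it has remained open whether both extensions can be made at once.

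\begin{question}\label{q:main}
Let $d\geq 2$. Does every free Borel action of $\C^d$ admit a Borel entire function that is non-constant on every orbit?
\end{question}

We show that the answer is negative, even if a meager set may be discarded.

\begin{tcolorbox}
\begin{theorem}\label{thm:entire}
For every $d\geq2$, there is a free minimal continuous action of $\C^d$ on a torus $X$ with the following property. If $F\colon X\to\C$ is Baire-measurable and $F_x$ is entire for comeager many $x$, then $F_x$ is constant for comeager many $x$.
\end{theorem}
\end{tcolorbox}

\subsection{The Weierstrass problem and the $\dbar$-equation}

The group $\C^d$ acts by translation on functions, differential forms, and divisors. Functions and forms carry their usual Fr\'echet topologies. Divisors are always positive, and carry the weak topology of currents. An object is \textbf{non-periodic} if no nonzero translation fixes it.

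\begin{theorem}[Slutsky--Sodin--Wennman \cite{SSW}]\label{thm:SSW}
There is a translation-equivariant Borel map that assigns to every non-periodic divisor $D$ on $\C$ an entire function with divisor $D$.
\end{theorem}

The same paper gives an equivariant Borel solution of $\dbar v=\beta$ for non-periodic smooth $\beta$ on $\C$. Without equivariance, both problems are classically solvable on $\C^d$ for every $d$. With equivariance, we show that dimension one is the only case in which they can be solved.

\begin{tcolorbox}
\begin{theorem}\label{thm:weierstrass}
Let $d\geq2$. There is no translation-equivariant Borel map that assigns
\begin{enumerate}[label=\textup{(\roman*)}]
\item to every non-periodic divisor $D$ on $\C^d$, an entire function with divisor $D$; or
\item to every non-periodic smooth $\dbar$-closed $(0,1)$-form $\beta$ on $\C^d$, a smooth function $v$ with $\dbar v=\beta$.
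\end{enumerate}
\end{theorem}
\end{tcolorbox}

\subsection{Polynomially convex toasts}

The positive results above are proved by applying Runge-type theorems along a nested family of compact subsets of the orbits. In descriptive combinatorics such families are called toasts; see \cite{CM,GJKSb}. We use a deliberately permissive definition, since our result about them is negative.

\begin{definition}[Toasts]
Let $\C^d\acts X$ be a free Borel action. A \textbf{Borel toast} is a Borel set $\T$ of pairs $(y,K)$, with $y\in X$ and $K\subset\C^d$ nonempty and compact, such that any two of the \textbf{pieces} $K\cdot y$ are nested or disjoint. The toast is \textbf{polynomially convex} if every such $K$ is. A point $x$ is \textbf{$\T$-complete} if for each $r$, some piece contains $\{z\cdot x: |z|<r\}$.
\end{definition}

For actions of $\Z^n$ with $n\geq 2$, Gao, Jackson, Krohne, and Seward showed that complete Borel toasts always exist \cite{GJKSb}, but that their pieces cannot always be rectangles \cite{GJKSa}. Approximation in $\C^d$ asks only for polynomial convexity, which is much more flexible. Even this turns out to be too much.

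\begin{tcolorbox}
\begin{theorem}\label{thm:toast}
For every $d\geq2$, there is a free continuous action of $\C^d$ on a torus that has no polynomially convex Borel toast $\T$ with a comeager set of $\T$-complete points.
\end{theorem}
\end{tcolorbox}

\subsection{Finitary factors of the Poisson process}

Let $\omega$ be a Poisson process of unit intensity on $\C^d$. By the theorem of Gl\"ucksam and Weiss, there is an equivariant measurable map sending $\omega$ to a non-constant entire function. One may hope to compute this function, to any given accuracy, from a bounded part of $\omega$.

\begin{definition}[Finitary maps]\label{def:finitary}
A measurable map $\Phi$ from point configurations to entire functions is \textbf{finitary} if the following holds for almost every $\omega$. For each compact $K\subset\C^d$ and $\varepsilon>0$, there is $\rho$ such that $\max_K|\Phi(\omega')-\Phi(\omega)|<\varepsilon$ almost surely, where $\omega'$ is obtained from $\omega$ by resampling it outside the ball of radius $\rho$ about $0$.
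\end{definition}

\begin{tcolorbox}
\begin{theorem}\label{thm:finitary}
If $d\geq 2$ and $\Phi$ is equivariant and finitary, then $\Phi(\omega)$ is almost surely a constant function.
\end{theorem}
\end{tcolorbox}

\subsection{Summary, further results, and an overview of the proofs}

A single explicit action accounts for Theorems~\ref{thm:entire}, \ref{thm:weierstrass}, and \ref{thm:toast}. Let $E\coloneqq\C/\Z[i]$. Complex linear forms $\ell_1,\dots,\ell_N$ on $\C^d$ define an action on $E^N$ by
\begin{equation}\label{eq:action}
z\cdot x\coloneqq\big(x_1+\ell_1(z),\dots,x_N+\ell_N(z)\big).
\end{equation}
If the forms are nonzero, each $x\in E^N$ determines a divisor made of $N$ families of parallel affine hyperplanes:
\[
D_x\coloneqq\sum_{j=1}^N\{z\in\C^d: x_j+\ell_j(z)=0\text{ in }E\}.
\]

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
Let $d\geq2$, and let $1,a_1,\dots,a_d\in\C$ be linearly independent over $\Q(i)$. Consider the action \eqref{eq:action} on $X=E^{d+1}$ given by the forms
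\[
z_1,\quad\dots,\quad z_d,\quad a_1z_1+\dots+a_dz_d.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m:free} The action is free and minimal.
\item\label{m:psh} If $u\colon X\to\R$ is Baire-measurable and $u_x$ is continuous and plurisubharmonic for comeager many $x$, then $u_x$ is constant for comeager many $x$.
\item\label{m:toast} If $\T$ is a polynomially convex Borel toast, then the set of $\T$-complete points is not comeager.
\item\label{m:meas} For every Borel probability measure $\mu$ on $X$, there are an invariant Borel set $X_0$ with $\mu(X_0)=1$ and a Borel entire function $F$ on $X_0$ such that $F_x$ has divisor $D_x$ for all $x\in X_0$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

For $d=2$, one may take the forms $z_1$, $z_2$, and $\sqrt2\,z_1+\sqrt3\,z_2$. Theorem~\ref{thm:entire} follows by applying \ref{m:psh} to $|F|$, and Theorem~\ref{thm:toast} is \ref{m:toast}. Part \ref{m:meas}, in which $\mu$ need not be invariant, shows that no measure detects the obstruction. In fact, we can decide exactly which minimal actions of the form \eqref{eq:action} carry entire functions.

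\begin{tcolorbox}
\begin{theorem}\label{thm:dichotomy}
Let $\ell_1,\dots,\ell_N$ be linearly independent over $\Q(i)$, and let $\Lambda$ be their $\Z[i]$-span. The following are equivalent for the action \eqref{eq:action}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{d:borel} Some Borel entire function is non-constant on every orbit.
\item\label{d:baire} Some Baire-measurable $F$ has $F_x$ entire and non-constant for comeager many $x$.
\item\label{d:arith} There are $\lambda\in\Lambda\setminus\{0\}$ and $\theta\in\C\setminus\Q(i)$ with $\theta\lambda\in\Lambda$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

Our starting point is the work of Berlow, Bernshteyn, Lyons, and Weilacher \cite{BBLW} on locally checkable labelings of $\Z^n$. They separate measure from category by means of toasts with rectangular pieces. Such toasts exist off a null set, but their boundaries contain arbitrarily long straight segments. Minimality and compactness rule these segments out on a comeager set \cite[Prop.~2.12]{BBLW}, an argument that builds on \cite{GJKSa}. Independence rules them out for finitary factors of i.i.d.\ \cite[Prop.~2.16]{BBLW}.

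In \cite{BBLW}, flat boundaries are imposed by a specially designed local rule. Our observation is that the Cauchy--Riemann equations in several variables impose them automatically. If a polynomially convex set contains a large ball and its boundary touches that ball, then the boundary has to follow the complex tangent hyperplane for a long distance. A second new point is that we cannot choose the direction of this hyperplane, and on a torus some hyperplanes always fail to act minimally. We therefore replace minimality with a weaker condition that can hold in all directions at once.

In \S\ref{sec:flat} we establish flatness and play it against category and independence, which proves Theorem~\ref{thm:finitary}. The remaining theorems are proved in \S\ref{sec:tori}, and \S\ref{sec:final} lists some open problems. Beyond textbook facts, the proofs use only two outside results: Theorem~\ref{thm:SSW}, for one implication in Theorem~\ref{thm:dichotomy}, and a covering lemma from \cite{BBLW}, for Theorem~\ref{thm:main}\ref{m:meas}.

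\section{Flat boundaries}\label{sec:flat}

We write $B(p,r)$ for the open Euclidean ball in $\C^d$. A \textbf{hyperplane} is a complex linear subspace of codimension one. For $p\neq0$, the hyperplane $p^\perp$ is the Hermitian orthogonal complement of $p$.

\subsection{Holomorphic convexity forces flatness}

The following lemma is a quantitative variant of the classical Hartogs phenomenon. It bends a complex tangent line into the ball, at the cost of a single pole.

\begin{lemma}\label{lem:curve}
Let $L\geq1$ and $R\geq80L^3$. Suppose $|p|=R$, $h\in p^\perp$, and $|h|\leq L$. Then there are a bounded domain $\Delta\subset\C$ containing $0$ and a map $\gamma$ into $\C^d$, holomorphic near $\overline\Delta$, such that
\[
\gamma(0)=p\qquad\text{and}\qquad\gamma(\partial\Delta)\subset B(0,R)\cup B(p+h,1).
\]
\end{lemma}

\begin{proof}
Put $\eta\coloneqq1/(2L)$ and $\varepsilon\coloneqq1/(8L)$, and define
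\[
\Delta\coloneqq\{\zeta:|\zeta|<3,\ |\zeta-1|>\eta\},\qquad
f(\zeta)\coloneqq-\frac{\varepsilon\zeta}{\zeta-1},\qquad
\gamma(\zeta)\coloneqq p+\zeta h+f(\zeta)\frac pR.
\]
Then $0\in\Delta$ and $\gamma(0)=p$. If $|\zeta-1|=\eta$, then $|\zeta|\leq3/2$, so
\[
|\gamma(\zeta)-(p+h)|\leq\eta L+\frac{3\varepsilon}{2\eta}=\frac12+\frac38<1.
\]
If $|\zeta|=3$, then $f(\zeta)=-\varepsilon(1+(\zeta-1)^{-1})$ and $|\zeta-1|\geq2$. Hence $\Re f(\zeta)\leq-\varepsilon/2$ and $|f(\zeta)|<1$. Since $h\perp p$ and $\varepsilon R\geq10L^2$, we get
\[
|\gamma(\zeta)|^2=|R+f(\zeta)|^2+9|h|^2<R^2-\varepsilon R+1+9L^2\leq R^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:flatfn}
Let $u$ be a non-constant continuous plurisubharmonic function on $\C^d$, and let $M\in\R$. For every sufficiently large $R$, there is a point $p$ with $|p|=R$ such that
\[
\sup_{B(p+h,1)}u>M\qquad\text{for all }h\in p^\perp\text{ with }|h|\leq(R/80)^{1/3}.
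\]
\end{prop}

\begin{proof}
By Liouville's theorem for plurisubharmonic functions, $m(R)\coloneqq\max_{|z|\leq R}u(z)$ tends to infinity. Take any $R\geq80$ with $m(R)>\max\{M,u(0)\}$. By the strong maximum principle, $u<m(R)$ on $B(0,R)$, and $u(p)=m(R)$ for some $p$ with $|p|=R$.

Suppose that $u\leq M$ on $B(p+h,1)$ for some $h$ as in the statement. Apply Lemma~\ref{lem:curve} with $L=(R/80)^{1/3}$. The subharmonic function $u\circ\gamma$ equals $m(R)$ at $0$ and is strictly smaller at every point of $\partial\Delta$. This contradicts the maximum principle.
\end{proof}

\begin{prop}\label{prop:flatset}
Let $L\geq 1$ and $R\geq80L^3$. Suppose $K\subset\C^d$ is compact and polynomially convex, $B(0,R)\subset K$, and $p\in\partial K$ satisfies $|p|=R$. Then $B(p+h,1)$ meets $\partial K$ for every $h\in p^\perp$ with $|h|\leq L$.
\end{prop}

\begin{proof}
Since $|p+h|^2\leq R^2+L^2<(R+1)^2$, the ball $B(p+h,1)$ meets $B(0,R)$. If it misses $\partial K$, then it lies in the interior of $K$, by connectedness. So does the compact set $\gamma(\partial\Delta)$ given by Lemma~\ref{lem:curve}. Thus $\gamma(\partial\Delta)+w\subset K$ for all sufficiently small $w\in\C^d$.

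For such $w$, the maximum principle gives $|P(p+w)|\leq\max_K|P|$ for every polynomial $P$, and hence $p+w\in K$. So $p$ is an interior point of $K$, a contradiction.
\end{proof}

\subsection{Flat boundaries and Baire category}

Here is the substitute for minimality mentioned in the introduction.

\begin{definition}[Thick actions]
A continuous action of $\C^d$ on a nonempty compact metrizable space $X$ is \textbf{thick} if for every hyperplane $H$ and every $y\in X$, the set $\overline{H\cdot y}$ meets every $\C^d$-orbit.
\end{definition}

For a thick action, a Baire-measurable function cannot be large all along big hyperplane discs in a generic orbit. This is our counterpart of \cite[Prop.~2.12]{BBLW}.

\begin{prop}\label{prop:category}
Let $\C^d\acts X$ be thick. Let $g\colon X\to\R\cup\{+\infty\}$ be Baire-measurable and finite on a comeager set. Then for comeager many $x\in X$, there is an integer $L\geq1$ with the following property. For every $p\in\C^d$ and every hyperplane $H$, there are $h\in H$ and $q\in\C^d$ such that
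\begin{equation}\label{eq:hit}
|h|\leq L,\qquad|q-(p+h)|<1,\qquad\text{and}\qquad g(q\cdot x)\leq L.
\end{equation}
\end{prop}

\begin{proof}
By \cite[Thm.~8.38]{Kechris}, there is a comeager set $A$ such that $g|_A$ is finite and continuous. After intersecting countably many translates of $A$, we may assume that $A$ is invariant under $\Q(i)^d$.

Fix $x\in A$. Suppose that for each $n\geq 1$, the property fails for $L=n$, as witnessed by $p_n$ and $H_n$. Both $X$ and the space of hyperplanes are compact, so along a subsequence we have $p_n\cdot x\to y$ and $H_n\to H$. By thickness, $z\cdot x\in\overline{H\cdot y}$ for some $z\in\C^d$.

Pick $q_0\in\Q(i)^d$ with $|q_0-z|<1$. Since $q_0\cdot x\in A$, there are an open set $U\ni q_0\cdot x$ and a number $M$ such that $g\leq M$ on $U\cap A$. The open set $U'\coloneqq B(0,1)\cdot U$ contains $z\cdot x$, so it contains $h\cdot y$ for some $h\in H$.

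Let $h_n$ be the orthogonal projection of $h$ onto $H_n$. Then $|h_n|\leq|h|$, and $(p_n+h_n)\cdot x\to h\cdot y$ along the subsequence. Choose $n\geq\max\{M,|h|\}$ with $(p_n+h_n)\cdot x\in U'$. The set
\[
\{q\in B(p_n+h_n,1):q\cdot x\in U\}
\]
is open and nonempty, so it contains some $q\in\Q(i)^d$. Then $q\cdot x\in U\cap A$, whence $g(q\cdot x)\leq M\leq n$. This contradicts the choice of $p_n$ and $H_n$.
\end{proof}

\begin{theorem}\label{thm:thick}
Every thick action satisfies statement \ref{m:psh} of Theorem~\ref{thm:main}. Every free thick action also satisfies statement \ref{m:toast}.
\end{theorem}

\begin{proof}
Let $u$ be as in \ref{m:psh}, and define
\[
g(x)\coloneqq\sup\{u(w\cdot x):w\in\Q(i)^d,\ |w|<2\}.
\]
This function is Baire-measurable. Whenever $u_x$ is continuous, we have $g(q\cdot x)=\sup_{B(q,2)}u_x<\infty$ for all $q\in\C^d$. So for comeager many $x$, the function $u_x$ is continuous and plurisubharmonic, and Proposition~\ref{prop:category} provides an integer $L$.

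Suppose that $u_x$ is non-constant for such an $x$. Take $p$ from Proposition~\ref{prop:flatfn}, with $M=L$ and a large $R\geq80L^3$. Then take $h\in p^\perp$ and $q$ satisfying \eqref{eq:hit}. We obtain $u_x\leq L$ on $B(q,2)\supset B(p+h,1)$, contrary to the choice of $p$. This proves \ref{m:psh}.

Now assume the action is free. Let $\T$ be a polynomially convex Borel toast, and suppose that comeager many points are $\T$-complete. For a piece $P=K\cdot y$, put $\partial P\coloneqq(\partial K)\cdot y$, and let $r(P)$ be the supremum of the radii of the balls contained in $K$. Define
\[
g(x)\coloneqq\sup\{r(P):P\text{ is a piece and }\partial P\text{ meets }B(0,2)\cdot x\},
\]
where all suprema of empty sets are $0$. The sets $\{g>t\}$ are analytic, so $g$ is Baire-measurable \cite[Thm.~21.6]{Kechris}.

We check that $g(x)$ is finite when $x$ is $\T$-complete. Take a piece $P\supset B(0,3)\cdot x$. A piece whose boundary meets $B(0,2)\cdot x$ intersects $P$ but cannot contain it, so it is contained in $P$. Hence $g(x)\leq r(P)$.

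We may therefore fix a $\T$-complete point $x$ for which Proposition~\ref{prop:category} provides an integer $L$. Choose a piece $P\supset B(0,80L^3)\cdot x$ and write $P=K\cdot x$, where $K$ is polynomially convex. Let $p\in\partial K$ be closest to the origin, so that $R\coloneqq|p|\geq80L^3$ and $B(0,R)\subset K$. Take $h\in p^\perp$ and $q$ satisfying \eqref{eq:hit}. By Proposition~\ref{prop:flatset}, $\partial K$ meets $B(p+h,1)\subset B(q,2)$. Thus $g(q\cdot x)\geq r(P)\geq R>L$, a contradiction.
\end{proof}

\subsection{Flat boundaries and finitary factors}

As in \cite[Prop.~2.16]{BBLW}, we use that a flat stretch is exponentially unlikely in its length, while it has only polynomially many possible positions.

\begin{proof}[Proof of Theorem~\ref{thm:finitary}]
For $\rho,M\in\N$, let $A_{\rho,M}$ be the event that
\[
\mathbb P\Big[\,|\Phi(\omega)|\leq M\text{ on }B(0,3)\ \Big|\ \omega\cap B(0,\rho)\Big]=1.
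\]
Since $\Phi$ is finitary, almost every $\omega$ belongs to one of these events. Fix $\rho$ and $M$ with $\delta\coloneqq\mathbb P[A_{\rho,M}]>0$.

Let $\Gamma\coloneqq d^{-1}\Z[i]^d$. Every point of $\C^d$ is at distance less than $1$ from $\Gamma$. Call $q\in\Gamma$ \emph{good} if $\omega-q\in A_{\rho,M}$. By equivariance, almost surely $|\Phi(\omega)|\leq M$ on $B(q,3)$ for every good $q$. Points of $\Gamma$ at mutual distances greater than $2\rho$ are good independently, each with probability $\delta$.

For a large integer $R$, put $L\coloneqq(R/80)^{1/3}$. Consider the real line segments of length at least $L-2$ with both endpoints in $\Gamma\cap B(0,3R)$. There are $O(R^{4d})$ of them. On each segment, mark $\lfloor(L-2)/(2\rho+3)\rfloor$ points spaced $2\rho+3$ apart, and move each mark by less than $1$ into $\Gamma$. The probability that some segment has no good mark is
\[
O(R^{4d})\,(1-\delta)^{\lfloor(L-2)/(2\rho+3)\rfloor},
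\]
which is summable in $R$. By the Borel--Cantelli lemma, almost surely, for all large $R$, each of these segments is at distance less than $1$ from a good point.

Fix such $\omega$ and $R$, and let $|p|=R$. As $d\geq2$, there is a unit vector $v\in p^\perp$. The endpoints of the segment from $p$ to $p+Lv$ can each be moved by less than $1$ into $\Gamma$, which gives one of the segments above. Hence some good $q$ satisfies $|q-(p+tv)|<2$ for some $t\in[0,L]$. It follows that $|\Phi(\omega)|\leq M$ on $B(p+tv,1)$.

This holds for all large integers $R$ and all $p$ with $|p|=R$. By Proposition~\ref{prop:flatfn}, $|\Phi(\omega)|$ is constant, and therefore so is $\Phi(\omega)$.
\end{proof}

\section{Linear actions on tori}\label{sec:tori}

\subsection{Thickness and the proof of Theorem~\ref{thm:dichotomy}}

Let $\ell_1,\dots,\ell_N$ be linearly independent over $\Q(i)$, and let $\alpha\colon\C^d\to E^N$ be the homomorphism they define. For $k\in\Z[i]^N$, put
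\[
\lambda_k\coloneqq\sum_jk_j\ell_j\in\Lambda\qquad\text{and}\qquad\pi_k(x)\coloneqq\sum_jk_jx_j\in E.
\]
The map $k\mapsto\lambda_k$ is an isomorphism of $\Z[i]$-modules, and
\begin{equation}\label{eq:factor}
\pi_k(z\cdot x)=\pi_k(x)+\lambda_k(z).
\end{equation}
The characters of $E^N$ are the functions $\chi_k\coloneqq\exp(2\pi i\Re\pi_k)$. For a complex subspace $V\subset\C^d$, the character $\chi_k$ is trivial on $\alpha(V)$ if and only if $\lambda_k$ vanishes on $V$. Taking $V=\C^d$, we see that $\alpha$ has dense image, so the action is minimal.

\begin{lemma}\label{lem:thick}
If condition \ref{d:arith} of Theorem~\ref{thm:dichotomy} fails, then the action \eqref{eq:action} is thick.
\end{lemma}

\begin{proof}
Let $H$ be a hyperplane and put $G\coloneqq\overline{\alpha(H)}$. The closures of the $H$-orbits are the cosets of $G$. The annihilator of $G$ corresponds to the $\Z[i]$-module $S\coloneqq\{k:\lambda_k|_H=0\}$.

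Linear forms vanishing on $H$ are proportional over $\C$. Since \ref{d:arith} fails, those in $\Lambda$ are proportional over $\Q(i)$, so $S$ has rank at most one. If $S=\{0\}$, then $G=E^N$ and we are done.

Otherwise $S=\Z[i]k$ for some $k\neq0$, because $\Z[i]$ is a principal ideal domain. Then $G=\ker\chi_k\cap\ker\chi_{ik}=\ker\pi_k$. The form $\lambda_k$ maps $\C^d$ onto $\C$. By \eqref{eq:factor}, every orbit meets every fiber of $\pi_k$, that is, every coset of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The implication \ref{d:borel}$\Rightarrow$\ref{d:baire} is trivial. If \ref{d:arith} fails, then so does \ref{d:baire}, by Lemma~\ref{lem:thick} and Theorem~\ref{thm:thick} applied to $|F|$.

Now assume \ref{d:arith}, say $\lambda_{k'}=\theta\lambda_k\neq0$ with $\theta\notin\Q(i)$. For $x\in E^N$, let $Z_x$ be the divisor on $\C$ that is the sum of
\[
C_x\coloneqq\{\zeta:\pi_k(x)+\zeta=0\}\qquad\text{and}\qquad C'_x\coloneqq\{\zeta:\pi_{k'}(x)+\theta\zeta=0\}.
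\]
The map $x\mapsto Z_x$ is continuous, and $Z_{z\cdot x}=Z_x-\lambda_k(z)$ by \eqref{eq:factor}.

The sets $C_x$ and $C'_x$ are cosets of the lattices $\Z[i]$ and $\theta^{-1}\Z[i]$, whose intersection is $\{0\}$. Suppose $t$ is a period of $Z_x$. The infinite set $C_x+t$ lies in $C_x\cup C'_x$ and shares at most one point with $C'_x$. So it meets $C_x$, which gives $t\in\Z[i]$. In the same way $t\in\theta^{-1}\Z[i]$, and hence $t=0$.

Thus we may apply the map $\Psi$ from Theorem~\ref{thm:SSW} to $Z_x$. The function $F(x)\coloneqq\Psi(Z_x)(0)$ is Borel, and $F_x=\Psi(Z_x)\circ\lambda_k$ is entire and non-constant for every $x$.
\end{proof}

\subsection{The negative results}

For the rest of this section, $X=E^{d+1}$ carries the action from Theorem~\ref{thm:main}, and $\ell_1,\dots,\ell_{d+1}$ are the forms listed there.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:free}--\ref{m:toast}]
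If $z\cdot x=x$, then $z\in\Z[i]^d$ and $\sum_ja_jz_j\in\Z[i]$, which forces $z=0$. So the action is free. Since $a_1\notin\Q(i)$, the forms are linearly independent over $\Q(i)$, so the action is minimal. By Lemma~\ref{lem:thick} and Theorem~\ref{thm:thick}, it remains to show that condition \ref{d:arith} fails.

Suppose $\lambda'=\theta\lambda\neq0$, with $\lambda,\lambda'\in\Lambda$ and $\theta\notin\Q(i)$. Write
\[
\lambda=\sum_{j=1}^d(k_j+ma_j)z_j\qquad\text{and}\qquad\lambda'=\sum_{j=1}^d(k'_j+m'a_j)z_j,
\]
where $k_j,k_j',m,m'\in\Z[i]$. If $m=m'=0$, then $\theta\in\Q(i)$. So, swapping $\lambda$ and $\lambda'$ if necessary, we may assume $m\neq0$.

The form $m\lambda'-m'\lambda=(m\theta-m')\lambda$ has coefficients $n_j\in\Z[i]$. None of them is zero, because $m\theta-m'\neq0$ and $k_j+ma_j\neq0$. Since $d\geq2$, we can compare the first two coefficients and obtain
\[
n_2(k_1+ma_1)=n_1(k_2+ma_2).
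\]
This is a nontrivial $\Q(i)$-linear relation among $1$, $a_1$, and $a_2$, a contradiction.
\end{proof}

Let $\sigma$ be the Weierstrass sigma function of $\Z[i]$, an entire function with simple zeros exactly on $\Z[i]$. If $\tilde x\in\C^{d+1}$ is a lift of $x\in X$, then $D_x$ is the divisor of
\begin{equation}\label{eq:sigma}
z\longmapsto\prod_{j=1}^{d+1}\sigma\big(\tilde x_j+\ell_j(z)\big).
\end{equation}
In particular, $x\mapsto D_x$ is continuous. It also satisfies $D_{z\cdot x}=D_x-z$.

\begin{proof}[Proof of Theorem~\ref{thm:weierstrass}]
(i) No two of the forms $\ell_j$ are proportional. Hence a period $t$ of $D_x$ preserves each of the $d+1$ parallel families. This means $t\cdot x=x$, so $t=0$. If $\Psi$ were a map as in (i), then $F(x)\coloneqq\Psi(D_x)(0)$ would be a Borel function with $F_x=\Psi(D_x)$. Every $F_x$ would be entire and non-constant, contradicting Theorem~\ref{thm:main}\ref{m:psh}.

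(ii) Define $\psi\colon X\to\C$ and the smooth $\dbar$-closed forms $\beta_x$ by
\[
\psi(x)\coloneqq\sum_{j=1}^{d+1}\big(e^{2\pi i\Re x_j}+e^{2\pi i\Im x_j}\big),\qquad\beta_x\coloneqq d\bar z_1+\dbar\psi_x.
\]
The map $x\mapsto\beta_x$ is continuous and equivariant. The form $\dbar\psi_x$ is a combination of the exponentials $e^{2\pi i\Re\ell_j}$ and $e^{2\pi i\Im\ell_j}$, each multiplied by a nonzero constant form. These exponentials are distinct characters of $\C^d$, so they are linearly independent. Hence each of them equals $1$ at any period $t$ of $\beta_x$. Again $t\cdot x=x$, so $t=0$.

Suppose $\Psi$ is a map as in (ii), and put $w(x)\coloneqq\Psi(\beta_x)(0)-\psi(x)$. Then $w$ is Borel and $w_x=\Psi(\beta_x)-\psi_x$, so $w_x-\bar z_1$ is entire for every $x$. The functions $x\mapsto(\partial w_x/\partial z_j)(0)$ are therefore Borel entire functions on $X$. By Theorem~\ref{thm:main}\ref{m:psh}, all of them are constant on the orbit of $x$ for comeager many $x$.

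For such $x$, the function $w_x$ is the sum of $\bar z_1$ and a holomorphic affine function. Thus $|w_x|$ is convex and unbounded, and in particular it is continuous, plurisubharmonic, and non-constant. This contradicts Theorem~\ref{thm:main}\ref{m:psh} applied to $|w|$.
\end{proof}

\subsection{The measurable solution}

We now prove Theorem~\ref{thm:main}\ref{m:meas}. The approximation scheme follows \cite{Weiss,GW}, including the use of product sets to secure polynomial convexity. The next lemma lets us run it for a measure that is not invariant. For a free action $\Z^n\acts Y$, an \textbf{$N$-square} is a set $\{0,\dots,N\}^n\cdot c$, and $c\in Y$ is its \textbf{corner}. Distances within an orbit are measured in the $\ell^1$ norm.

\begin{lemma}[{\cite[Lem.~2.10]{BBLW}}]\label{lem:squares}
Let $\Z^n\acts Y$ be a free Borel action, let $\nu$ be any Borel probability measure on $Y$, and let $\varepsilon>0$. Then for some $N$, there is a Borel family $\D$ of $N$-squares, at mutual distances greater than $1$, such that $\nu(\bigcup\D)\geq1-\varepsilon$.
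\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:meas}]
Identify $\C^d$ with $\R^{2d}$ and $\Z[i]^d$ with $\Z^{2d}$. Intervals below are real intervals. The group $\Z^{2d}$ acts freely on
\[
Y\coloneqq\{x\in X:x_1=\dots=x_d=0\}.
\]
Every $x\in X$ can be written uniquely as $z\cdot y$ with $z\in[0,1)^{2d}$ and $y\in Y$. Let $\nu$ be the image of $\mu$ under $x\mapsto y$. For $y\in Y$, let $s_y$ be the function \eqref{eq:sigma} given by the lift of $y$ with real and imaginary parts in $[0,1)$. Then $s_y$ has divisor $D_y$, and $y\mapsto s_y$ is Borel.

\smallskip
\emph{Squares.} For $k\geq1$, put $M_k\coloneqq4dk2^k$ and $W_k\coloneqq[-M_k,M_k]^{2d}\cap\Z^{2d}$. Apply Lemma~\ref{lem:squares} to the average of the translates of $\nu$ by the elements of $W_k$, with $\varepsilon=2^{-k}/|W_k|$. We obtain a family $\D_k$ such that $W_k\cdot y\subset\bigcup\D_k$ for all $y$ outside a set of $\nu$-measure at most $2^{-k}$. Since $W_k$ is connected in the grid and distinct squares are not adjacent,
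\begin{equation}\label{eq:deep}
\nu\{y:W_k\cdot y\text{ is not contained in a single square of }\D_k\}\leq2^{-k}.
\end{equation}
For $y\in\bigcup\D_k$, let $Q_k(y)$ be the square of $\D_k$ containing $y$.

\smallskip
\emph{Cells.} Given an offset $t_k\in\{0,\dots,M_k-1\}^{2d}$, define the \emph{cells} of a square $Q\in\D_{k+1}$ with corner $c$ to be the disjoint cubes
\[
\big(t_k+M_km+[0,M_k-1]^{2d}\big)\cdot c,\qquad m\in\Z^{2d}.
\]
Fix $y\in Q$ and choose $t_k$ uniformly at random. The probability that $[-k,k]^{2d}\cdot y$ is not contained in a cell of $Q$ is at most $2d\cdot2k/M_k=2^{-k}$. By averaging, we can fix $t_k$ so that
\begin{equation}\label{eq:cell}
\nu\Big\{y\in\bigcup\D_{k+1}:[-k,k]^{2d}\cdot y\text{ is not contained in a cell of }Q_{k+1}(y)\Big\}\leq2^{-k}.
\end{equation}
Call a cell $C$ of $Q$ \emph{active} if $C\cap Y\subset Q\cap Q'$ for some $Q'\in\D_k$. This $Q'$ is unique, and we denote it by $Q'(C)$. Each $Q$ has finitely many active cells.

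\smallskip
\emph{Approximation.} To each square $Q\in\D_k$ with corner $c$ we attach a polynomial $P_Q$ with coefficients in $\Q(i)$, and with it a function on the orbit of $c$:
\[
f_Q(z\cdot c)\coloneqq s_c(z)\,e^{P_Q(z)}.
\]
Two such functions on the same orbit have the same divisor, so their ratio extends to a nowhere vanishing entire function. For $Q\in\D_1$, put $P_Q\coloneqq0$. For $Q\in\D_{k+1}$, let $P_Q$ be the first polynomial, in a fixed enumeration, such that
\begin{equation}\label{eq:ratio}
\big|f_Q/f_{Q'(C)}-1\big|<2^{-k}\quad\text{on every active cell }C\text{ of }Q.
\end{equation}

To see that such a polynomial exists, identify the orbit with $\C^d$ via $z\mapsto z\cdot c$. The active cells are among the connected components of a product $K_1\times\dots\times K_d$, where each $K_j\subset\C$ is a finite union of disjoint closed squares. Each $K_j$ has connected complement, so the product is polynomially convex. Define a holomorphic function near the product as follows. Near an active cell $C$, it is a logarithm of $f_{Q'(C)}/s_c$; near the other components, it is zero. By the Oka--Weil theorem \cite[Thm.~2.7.7]{Hormander}, this function is a uniform limit of polynomials on the product, and their coefficients may be taken in $\Q(i)$. Any sufficiently close approximation satisfies \eqref{eq:ratio}. By induction on $k$, the assignment $Q\mapsto P_Q$ is Borel.

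\smallskip
\emph{Convergence.} Let $Y_0$ be the Borel set of all $y\in Y$ with the following property: for every $r\in\N$ and all sufficiently large $k$, the square $Q_{k+1}(y)$ exists and has an active cell $C$ containing $[-r,r]^{2d}\cdot y$. In this situation $Q'(C)=Q_k(y)$, and every point of $C\cap Y$ belongs to both $Q_k(y)$ and $Q_{k+1}(y)$. It follows that $Y_0$ is $\Z^{2d}$-invariant. It also follows that the sequences $Q_k(y)$ and $Q_k(y')$ eventually coincide whenever $y,y'\in Y_0$ lie in the same orbit.

A cell $C$ of $Q_{k+1}(y)$ that contains $y$ satisfies $C\cap Y\subset W_k\cdot y$. So $C$ is active unless $y$ belongs to the exceptional set in \eqref{eq:deep} for $k$ or for $k+1$. By \eqref{eq:deep}, \eqref{eq:cell}, and the Borel--Cantelli lemma, $\nu(Y_0)=1$. Hence
\[
X_0\coloneqq\C^d\cdot Y_0=[0,1)^{2d}\cdot Y_0
\]
is an invariant Borel set with $\mu(X_0)=1$.

For $y\in Y_0$, inequality \eqref{eq:ratio} shows that the functions $f_{Q_k(y)}$ converge locally uniformly on the orbit of $y$. On any given ball, the limit is one of these functions multiplied by a convergent, nowhere vanishing infinite product, so it has the same divisor. The limit depends only on the orbit, and it defines the required Borel entire function $F$ on $X_0$.
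\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{The role of the dimension}

Lemma~\ref{lem:curve} and Theorem~\ref{thm:thick} remain true when $d=1$, but they say nothing about free actions there. The only hyperplane in $\C$ is $\{0\}$, so a thick action of $\C$ is transitive, and a transitive action on a compact space is not free. Condition \ref{d:arith} in Theorem~\ref{thm:dichotomy} has a similar meaning. It says that the action has a factor on which a hyperplane $H$ acts trivially and $\C^d/H$ acts freely. Thus, among the minimal actions \eqref{eq:action}, non-constant Borel entire functions exist exactly when they can be imported from one variable.

\subsection{Open problems}

Our arguments rest on the maximum principle, so they do not cover functions with poles. Indeed, the action in Theorem~\ref{thm:main} carries the non-constant meromorphic function $x\mapsto\wp(x_1)$.

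\begin{question}
For $d\geq2$, does every free Borel action of $\C^d$ admit a Borel family of non-constant meromorphic functions, one on each orbit?
\end{question}

For a general minimal translation action on a compact abelian group, the frequencies form a group $\Lambda$ of linear forms that need not be a $\Z[i]$-module. The intersection $\Lambda\cap\C\lambda$ can then be neither discrete nor dense in $\C\lambda$, a case that does not arise in Theorem~\ref{thm:dichotomy}.

\begin{question}
Does such an action have a non-constant Borel entire function only if $\Lambda\cap\C\lambda$ is dense in $\C\lambda$ for some $\lambda\neq0$?
\end{question}

\begin{question}
Is there a free minimal action of $\C^d$ on a compact metrizable space that has a Baire-measurable entire function which is non-constant on comeager many orbits, but no Borel entire function which is non-constant on all of them?
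\end{question}

\end{document}
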